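\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of scattering for infinitely many fermions]{A short proof of scattering for infinitely many fermions in dimensions $d\geq3$ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

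\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Hong and Pavlovi\'c that small perturbations of a homogeneous Fermi gas scatter under the Hartree flow in dimensions $d\geq3$. We write the initial state as a signed sum of three squares, and evolve the three roots, each of which is a Fourier multiplier plus a small Hilbert--Schmidt operator. The nonlinear estimates then follow from Plancherel's theorem, the classical Strichartz estimate and the Christ--Kiselev lemma. The proof needs less regularity of the data than the original one, and gives scattering in the Hilbert--Schmidt norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a gas of infinitely many fermions in $\R^d$, $d\geq3$, close to a homogeneous equilibrium. Its purpose is to give a short proof of the scattering theorem of Chen, Hong and Pavlovi\'c \cite{CHP2}.

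In the mean-field approximation, the state of the gas is a bounded operator $\gamma(t)$ on $L^2(\R^d)$ which solves the Hartree equation
\[
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \rho_\gamma(t,x)=\gamma(t,x,x),
\]
where $w$ is the pair interaction. A Fourier multiplier $\gamma_f=f(-\Delta)$ has constant density, and is therefore stationary. The main example is the Fermi--Dirac distribution $f(E)=(e^{(E-\mu)/T}+1)^{-1}$. The perturbation $Q=\gamma-\gamma_f$ solves
\begin{equation}\label{eq:Q}
i\partial_tQ=[-\Delta+w*\rho_Q,\gamma_f+Q],\qquad Q(0)=Q_0.
\end{equation}

Lewin and Sabin introduced this problem in \cite{LS1} and proved small data scattering for $d=2$ in \cite{LS2}. The case $d\geq3$ was treated in \cite{CHP2}, for data in a Hilbert--Schmidt Sobolev space. Both proofs expand the wave operator in a series and estimate its terms in Schatten spaces, using the Strichartz inequality for orthonormal functions \cite{FLLS}. Collot and de Suzzoni \cite{CS1,CS2} and Hadama \cite{H1} studied a formulation in terms of random fields. Hadama \cite{H2}, for $d=3$, and Borie, Hadama and Sabin \cite{BHS}, for $d\geq3$, reached the critical regularity and singular interactions, for data in a Schatten class smaller than the Hilbert--Schmidt class. The proof in \cite{BHS} uses fractional Leibniz rules for operators and Christ--Kiselev lemmas in Schatten spaces. It is also pointed out there that the estimate of nested time integrals in \cite{CHP2} has a gap, which those lemmas can fill. For smoother and localized data, see \cite{Sm,You}.

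The proof below uses no expansion of the wave operator in Schatten spaces, no estimate for orthonormal functions, no interpolation and no fractional Leibniz rule.

We need some notation for the statement. We write $\fS^p$ for the Schatten classes, and
\[
\|Q\|_{\cH^\alpha}=\|\la\nabla\ra^\alpha Q\la\nabla\ra^\alpha\|_{\fS^2}.
\]
As in \cite{CHP2}, $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$ and $\check u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}u\,d\xi$. We put $g(\xi)=f(|\xi|^2)$, $\hat w_-=\max\{-\hat w,0\}$ and
\begin{equation}\label{eq:M}
M=\frac{1}{2|\mathbb S^{d-1}|}\int_{\R^d}\frac{|\check g(x)|}{|x|^{d-2}}\,dx=\frac12\int_0^\infty u\,|\check g(ue_1)|\,du.
\end{equation}
The propagator from time $0$ to time $t$ of $i\partial_tu=(-\Delta+V)u$ is denoted by $\cU_V(t)$; see Section \ref{ssec:not}. It is unitary when $V$ is real.

Densities are defined by regularization. Let $P_n=\mathbf 1_{(-\Delta\leq n^2)}$ and $\Pi_nA=P_nAP_n$. For bounded $A$, the operator $\Pi_nA$ has a bounded continuous kernel, whose diagonal we call $\rho[\Pi_nA]$. We say that a family $A(t)$ \emph{has the density} $\rho_A\in L^1_{t,\mathrm{loc}}(L^1_x+L^\infty_x)$ if $\rho[\Pi_nA(t)]\to\rho_A$ as $n\to\infty$, in the sense of distributions in $(t,x)$. Following \cite[Section 2]{CHP2}, we read \eqref{eq:Q} in integrated form.

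\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:Q} on an interval $I\ni0$ is a function $Q\in C(I;\fS^{2d})$ which has a density, such that $V=w*\rho_Q$ belongs to $L^2_{\mathrm{loc}}(I;L^2\cap L^d)$ and
\[
\gamma_f+Q(t)=\cU_V(t)(\gamma_f+Q_0)\,\cU_V(t)^{-1},\qquad t\in I.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\alpha>\frac{d-1}{4}$. Suppose that\\
$(i)$ (reference state) $f:[0,\infty)\to\R$ is continuous and strictly decreasing, $g\in L^1(\R^d)$, and $M<\infty$;\\
$(ii)$ (interaction) $w\in L^1(\R^d)$ is real and even, and
\begin{equation}\label{eq:w}
\hat w\in L^{\frac{d}{d-2}},\qquad |\xi|^{-1/2}\hat w\in L^\infty,\qquad M\|\hat w_-\|_{L^\infty}<1.
\end{equation}
Then there are $\epsilon,C>0$ such that \eqref{eq:Q} has a unique global solution whenever $\|Q_0\|_{\cH^\alpha}\leq\epsilon$. This solution belongs to $C(\R;\fS^2)$ and satisfies
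\begin{equation}\label{eq:global}
\|w*\rho_Q\|_{L^2_t(\R;L^2_x\cap L^d_x)}\leq C\|Q_0\|_{\cH^\alpha}.
\end{equation}
Moreover, there are $Q_\pm\in\fS^2$ such that $e^{-it\Delta}Q(t)e^{it\Delta}\to Q_\pm$ in $\fS^2$ as $t\to\pm\infty$. If $Q_0$ is self-adjoint, then $w*\rho_Q$ is real and $Q(t)$ is self-adjoint.
\end{theorem}

\begin{remark}
$(i)$ Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CHP2}. There $\alpha>\frac{d-2}{2}\geq\frac{d-1}{4}$. The function $f$ is bounded, $f'<0$ on $(0,\infty)$, $g\in L^1$ and $M<\infty$, which gives our first hypothesis once we set $f(0)=f(0+)$. The interaction $w=w_1*w_2\in L^1$ is real and even, satisfies $M\|\hat w_-\|_{L^\infty}<1$, and for a certain number $\alpha_0$,
\[
\hat w_1,\hat w_2\in L^{\frac{2d}{d-2}},\qquad
|\hat w_1|\lesssim\la\xi\ra^{-\alpha_0-\frac12},\qquad
|\hat w_2|\lesssim|\xi|^{\frac12}\la\xi\ra^{\alpha_0}.
\]
Multiplying these conditions gives \eqref{eq:w}, whatever the value of $\alpha_0$. We do not need the other hypotheses of \cite{CHP2}. The conclusions there are continuity and scattering in $\fS^{2d}$, and $w*\rho_Q\in L^2_tL^d_x$. They follow from ours because $\|\cdot\|_{\fS^{2d}}\leq\|\cdot\|_{\fS^2}$. As in \cite{CHP2}, and in contrast with \cite{CS2,H2,BHS}, the hypotheses force $\hat w(0)=0$.\\
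$(ii)$ Some condition on the density is needed for \eqref{eq:Q} to make sense. In \cite{CHP2}, uniqueness is obtained for $w_2*\rho_Q$ in a small ball of $L^2_{t,x}$, with $\hat w_1\in L^\infty\cap L^{2d/(d-2)}$. This implies $w*\rho_Q\in L^2_t(L^2_x\cap L^d_x)$. Hence Definition \ref{def:sol}, which asks for no smallness, gives uniqueness in a larger class.\\
$(iii)$ The scheme of inverting the linear response and solving for the potential is due to Lewin and Sabin \cite{LS2}. The Strichartz estimate \eqref{eq:kernel} for kernels is from \cite{CHP1}. The density estimate \eqref{eq:dens} is a variant of \cite[Theorem 3.1]{CHP2}, proved by the method of Klainerman and Machedon \cite{KM}. That the square root of a density matrix solves the same linear equation was exploited in a semiclassical problem by Chong, Lafleche and Saffirio \cite{CLS}.

The closest earlier argument is that of \cite{CS1,CS2,H1}. A random field is a one-sided square root of $\gamma$, and those papers also combine classical Strichartz estimates, a gain of half a derivative and the Christ--Kiselev lemma. There the $L^2$ bound on the response of the field requires $V\in L^2_t\dot H^{-1/2}_x$, and low frequencies need separate treatment. We use two-sided roots, whose response is driven by a commutator and requires only $V\in L^2_{t,x}$. This observation, estimate \eqref{eq:comm}, and the decomposition of Lemma \ref{lem:squares} are, to our knowledge, the new ingredients.
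\end{remark}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

We first decompose the initial state, and then derive the equation for the potential which will be solved by contraction. We identify a function $a(\xi)$ with the multiplier $a(-i\nabla)$. We write $\hat A(p,q)$ for the kernel of an operator $A$ in momentum variables, so that $\|A\|_{\fS^2}=\|\hat A\|_{L^2}$.

\subsection{The initial state is a signed sum of three squares}

Since $f$ is strictly decreasing and $g$ is integrable, $f$ is positive and bounded. Set
\[
h(\xi)=\sqrt{g(\xi)},\qquad k(\xi)=\la\xi\ra^{-2\alpha}.
\]

\begin{lemma}[Three squares]\label{lem:squares}
There is $K\in\fS^2$ with $\|K\|_{\fS^2}\leq\frac14\|Q_0\|_{\cH^\alpha}$ such that
\[
\gamma_f+Q_0=h^2+(k+K)^2-(k-K)^2.
\]
\end{lemma}

\begin{proof}
The identity says that $Q_0=2(kK+Kk)$. It is solved by
\[
\hat K(p,q)=\frac{\hat Q_0(p,q)}{2(k(p)+k(q))},
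\]
and the bound follows from $k(p)+k(q)\geq2\la p\ra^{-\alpha}\la q\ra^{-\alpha}$.
\end{proof}

Let $(\sigma_j,a_j,K_j)$, $j=1,2,3$, be the triples $(1,h,0)$, $(1,k,K)$ and $(-1,k,-K)$. Then
\begin{equation}\label{eq:squares}
\gamma_f+Q_0=\sum_j\sigma_j(a_j+K_j)^2,\qquad \gamma_f=\sum_j\sigma_ja_j^2.
\end{equation}

\subsection{The equation for the potential}\label{ssec:setup}

Write
\[
S(t)A=e^{it\Delta}Ae^{-it\Delta},\qquad \cD F(t)=-i\int_0^tS(t-t')F(t')\,dt'.
\]
Given a small potential $V$, let $R_j$ solve the linear equation
\begin{equation}\label{eq:R}
R_j=\cD[V,a_j]+G_j,\qquad G_j:=S(t)K_j+\cD[V,R_j].
\end{equation}
We check in Section \ref{sec:N} that this is the Duhamel formula for the conjugated root:
\begin{equation}\label{eq:conj}
a_j+R_j(t)=\cU_V(t)(a_j+K_j)\,\cU_V(t)^{-1}.
\end{equation}
Conjugation takes squares to squares. Hence, by \eqref{eq:squares},
\begin{equation}\label{eq:QV}
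Q_V(t):=\cU_V(t)(\gamma_f+Q_0)\,\cU_V(t)^{-1}-\gamma_f=\sum_j\sigma_j\big(a_jR_j+R_ja_j+R_j^2\big).
\end{equation}
Multipliers commute with $e^{it\Delta}$, so $a\,\cD[V,a]+(\cD[V,a])\,a=\cD[V,a^2]$. Inserting \eqref{eq:R} in \eqref{eq:QV}, we obtain
\begin{equation}\label{eq:split}
Q_V=\cD[V,\gamma_f]+\sum_j\sigma_j\big(a_jG_j+G_ja_j+R_j^2\big).
\end{equation}
Accordingly, we define
\begin{equation}\label{eq:LN}
\cL V=-w*\rho_{\cD[V,\gamma_f]},\qquad
\cN(V)=\sum_j\sigma_j\,w*\big(\rho_{a_jG_j}+\rho_{G_ja_j}+\rho_{R_j^2}\big).
\end{equation}
The self-consistency condition $V=w*\rho_{Q_V}$ becomes
\begin{equation}\label{eq:fix}
(1+\cL)V=\cN(V).
\end{equation}

The terms of $\cN$ are easy to estimate. The operators $R_j$ will be Hilbert--Schmidt, so $R_j^2$ is trace class. In $a_jG_j$ and $G_ja_j$, the decay in momentum needed to form a density is supplied by $a_j$, which does not evolve. Thus no derivative ever falls on $V$ or $R_j$.

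\section{Strichartz estimates}\label{sec:Str}

\subsection{Notation and classical estimates}\label{ssec:not}

From now on $I$ is $[0,T]$ or $[0,\infty)$, and time norms are taken over $I$. Implicit constants may depend on $d,\alpha,f,w$, but not on $I$. Let $r=\frac{2d}{d-1}$, so that the conjugate exponents satisfy $\frac1{r'}=\frac1r+\frac1d$ and $d'=\frac r2$. We identify an operator with its kernel $A(x,y)$, and set
\begin{gather*}
E=L^r_xL^2_y\cap L^r_yL^2_x,\qquad E'=L^{r'}_xL^2_y+L^{r'}_yL^2_x,\\
X=L^2_t(L^2_x\cap L^d_x),\qquad Y=C_b(I;\fS^2)\cap L^4_tE.
\end{gather*}

Apart from basic Fourier analysis, we quote two results. The first is the Strichartz estimate \cite[Theorem 2.3]{Tao}:
\begin{equation}\label{eq:Str}
\Big\|e^{it\Delta}u_0+\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Big\|_{C_bL^2_x\cap L^4_tL^r_x}\lesssim\|u_0\|_{L^2}+\|F\|_{L^{4/3}_tL^{r'}_x}.
\end{equation}
The second is the Christ--Kiselev lemma \cite{CK}, in the form of \cite[Lemma 2.4]{Tao}.

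\begin{lemma}[Christ--Kiselev]\label{lem:CK}
Let $B_1,B_2$ be Banach spaces, let $A(t,t'):B_1\to B_2$ be bounded operators depending norm-continuously on $(t,t')\in I^2$, and let $1\leq p_1<p_2\leq\infty$. If $F\mapsto\int_IA(t,t')F(t')\,dt'$ has norm at most $C$ from $L^{p_1}_tB_1$ to $L^{p_2}_tB_2$, then $F\mapsto\int_0^tA(t,t')F(t')\,dt'$ has norm at most $c(p_1,p_2)C$.
\end{lemma}

We recall how \eqref{eq:Str} defines the propagator. Since $\|Vu\|_{L^{4/3}_tL^{r'}_x}\leq\|V\|_{L^2_tL^d_x}\|u\|_{L^4_tL^r_x}$, the Duhamel equation for $\cU_V(t)u_0$ is solved by a Neumann series when $V$ is small in $L^2_tL^d_x$. For such $V$, real or complex, $\|e^{-it\Delta}\cU_V(t)-1\|\leq\frac12$, and $\cU_V(t)$ and $\cU_V(t)^{-1}$ depend continuously on $V$ in operator norm. A general $V\in L^2_{t,\mathrm{loc}}L^d_x$ is handled by subdividing the time interval.

\subsection{Estimates for densities and commutators}

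We call a multiplier $a\geq0$ \emph{admissible} if it is bounded, radial and nonincreasing in $|\xi|$, and if the marginal
\[
\varphi_a(s)=\int_{\R^{d-1}}a(s,q')^2\,dq'
\]
is bounded and Lipschitz on $\R$.

Both $k$ and $h$ are admissible. Indeed, $\varphi_k(s)=c\la s\ra^{d-1-4\alpha}$, with $c<\infty$ because $4\alpha>d-1$. Since $g$ is radial, bounded and integrable, $\varphi_h\leq\varphi_h(0)<\infty$, and $\varphi_h$ is continuous and integrable. Its Fourier transform is $u\mapsto(2\pi)^d\check g(ue_1)$, so $\varphi_h'$ is bounded by \eqref{eq:M}.

Given $\xi\neq0$, we use the following coordinates for $q\in\R^d$:
\begin{equation}\label{eq:coord}
\lambda=|\xi|,\quad q=s\frac{\xi}{\lambda}+q',\quad q'\perp\xi,\qquad
\omega:=|q+\xi|^2-|q|^2=2\lambda s+\lambda^2.
\end{equation}
Note that $\omega$ does not depend on $q'$. At the point $(q+\xi,q)$, the momentum kernels of $S(t)A$ and $[V,a]$ are
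\begin{equation}\label{eq:symbols}
e^{-it\omega}\hat A(q+\xi,q)\qquad\text{and}\qquad(2\pi)^{-d}\hat V(\xi)\big(a(q)-a(q+\xi)\big).
\end{equation}
If $A=\Pi_nA\in\fS^2$, the Fourier transform of $\rho[A]$ is $\int\hat A(q+\xi,q)\,dq$.

\begin{lemma}[Density and commutator estimates]\label{lem:free}
Let $a$ be admissible. If $A=\Pi_nA\in\fS^2$ for some $n$, then, uniformly in $n$,
\begin{equation}\label{eq:dens}
\|\rho[a\,S(t)A]\|_{L^2_t\dot H^{1/2}_x}+\|\rho[(S(t)A)\,a]\|_{L^2_t\dot H^{1/2}_x}\lesssim\|A\|_{\fS^2}.
\end{equation}
If $V\in C_c^\infty(\R^{1+d})$ and $J$ is any interval, then
\begin{equation}\label{eq:comm}
\Big\|\int_JS(-t)[V(t),a]\,dt\Big\|_{\fS^2}\lesssim\|V\|_{L^2(J\times\R^d)}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\rho[(S(t)A)\,a]$ at $\xi$ is
\[
\theta(t,\xi)=\int_\R e^{-it(2\lambda s+\lambda^2)}\Big(\int a(q)\hat A(q+\xi,q)\,dq'\Big)ds.
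\]
By Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $q'$,
\[
\lambda\int_\R|\theta(t,\xi)|^2dt=\pi\int_\R\Big|\int a(q)\hat A(q+\xi,q)\,dq'\Big|^2ds
\leq\pi\|\varphi_a\|_{L^\infty}\int|\hat A(q+\xi,q)|^2dq.
\]
Integration in $\xi$ bounds the second term in \eqref{eq:dens}. The first is treated in the same way, with $a(q+\xi)$ in place of $a(q)$.

For \eqref{eq:comm}, fix $s$. As $a$ is radial and nonincreasing, $a(q)-a(q+\xi)$ is nonnegative for all $q'$ if $\omega\geq0$, and nonpositive for all $q'$ if $\omega\leq0$. Since $|b-c|^2\leq|b^2-c^2|$ for $b,c\geq0$, it follows that
\[
\int|a(q)-a(q+\xi)|^2dq'\leq\Big|\int\big(a(q)^2-a(q+\xi)^2\big)dq'\Big|=|\varphi_a(s)-\varphi_a(s+\lambda)|\lesssim\lambda.
\]
Put $\tilde V(\omega,\xi)=\int_Je^{it\omega}\hat V(t,\xi)\,dt$. By \eqref{eq:symbols}, the operator in \eqref{eq:comm} has the momentum kernel $(2\pi)^{-d}(a(q)-a(q+\xi))\tilde V(\omega,\xi)$. The square of its norm is therefore at most a constant times
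\[
\iint\lambda|\tilde V(2\lambda s+\lambda^2,\xi)|^2\,ds\,d\xi=\frac12\iint|\tilde V(\omega,\xi)|^2\,d\omega\,d\xi\lesssim\|V\|^2_{L^2(J\times\R^d)}.\qedhere
\]
\end{proof}

\subsection{Estimates for Duhamel integrals}

The kernel of $S(t)A$ is $e^{it(\Delta_x-\Delta_y)}A(x,y)$. The unitarity of $e^{-it\Delta_y}$, Minkowski's inequality and \eqref{eq:Str} give
\[
\|S(t)A\|_{L^4_tL^r_xL^2_y}=\|e^{it\Delta_x}A\|_{L^4_tL^r_xL^2_y}\leq\|e^{it\Delta_x}A\|_{L^2_yL^4_tL^r_x}\lesssim\|A\|_{\fS^2}.
\]
Exchanging $x$ and $y$, and then using duality, we obtain
\begin{align}
\|S(t)A\|_{L^4_tE}&\lesssim\|A\|_{\fS^2},\label{eq:kernel}\\
\Big\|\int_JS(-t)F(t)\,dt\Big\|_{\fS^2}&\lesssim\|F\|_{L^{4/3}(J;E')}.\label{eq:dual}
\end{align}
The integrals in \eqref{eq:comm} and \eqref{eq:dual} extend by continuity to all $V\in L^2_{t,x}$ and $F\in L^{4/3}_tE'$. This defines $\cD[V,a]$ and $\cD F$.

\begin{proposition}[Inhomogeneous estimates]\label{prop:Str}
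Let $a$ be admissible, $A\in\fS^2$, $F\in L^{4/3}_tE'$ and $V\in L^2_{t,x}$, and put $G=S(t)A+\cD F$. Then $aG$ and $Ga$ have densities, and
\begin{align}
\|\cD[V,a]\|_Y&\lesssim\|V\|_{L^2_{t,x}},\label{eq:DV}\\
\|G\|_Y+\|\rho_{aG}\|_{L^2_t\dot H^{1/2}_x}+\|\rho_{Ga}\|_{L^2_t\dot H^{1/2}_x}&\lesssim\|A\|_{\fS^2}+\|F\|_{L^{4/3}_tE'}.\label{eq:G}
\end{align}
If $I=[0,\infty)$, then $S(-t)\cD[V,a](t)$ and $S(-t)G(t)$ converge in $\fS^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The bounds in $C_b(I;\fS^2)$ and the convergence as $t\to\infty$ follow from \eqref{eq:comm} and \eqref{eq:dual}, applied on subintervals of $I$. For the other bounds, we apply Lemma \ref{lem:CK} to the following three kernels:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{kernel}&B_1\to B_2&(p_1,p_2)&\text{full integral bounded by}\\ \hline
V\mapsto\Pi_nS(t-t')[V,a]&L^2\to E&(2,4)&\eqref{eq:comm},\ \eqref{eq:kernel}\\
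F\mapsto\Pi_nS(t-t')F&E'\to E&(\frac43,4)&\eqref{eq:dual},\ \eqref{eq:kernel}\\
F\mapsto\rho[a\,\Pi_nS(t-t')F]&E'\to\dot H^{1/2}&(\frac43,2)&\eqref{eq:dual},\ \eqref{eq:dens}
\end{array}
\]
They are bounded and norm-continuous because of the frequency cutoff. Writing $S(t-t')=S(t)S(-t')$, we see that the integral over all $t'\in I$ factors through $\fS^2$, where $\Pi_n$ is a contraction. The two estimates in the last column thus bound it uniformly in $n$. In each row $p_1<p_2$, so the integral over $[0,t]$ is also bounded uniformly in $n$.

For each $t$, $\Pi_n\cD[V,a](t)$ and $\Pi_nG(t)$ converge in $L^2_{x,y}$ to $\cD[V,a](t)$ and $G(t)$. The first two rows, \eqref{eq:kernel} and Fatou's lemma therefore give the bounds in $L^4_tE$.

By the third row and \eqref{eq:dens}, the norm of $\rho[\Pi_n(aG)]=\rho[a\,\Pi_nG]$ in $L^2_t\dot H^{1/2}_x$ is bounded by the right side of \eqref{eq:G}, uniformly in $n$. If $F\in C_c^\infty$, Minkowski's inequality and \eqref{eq:dens} give
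\[
\|\rho[a(\Pi_n-\Pi_m)G]\|_{L^2_t\dot H^{1/2}_x}\lesssim\|(\Pi_n-\Pi_m)A\|_{\fS^2}+\int_I\|(\Pi_n-\Pi_m)F(t')\|_{\fS^2}\,dt',
\]
which tends to $0$ as $n,m\to\infty$. Such $F$ are dense, so $\rho[\Pi_n(aG)]$ converges in $L^2_t\dot H^{1/2}_x\subset L^2_tL^r_x$ for every $F$. The same argument applies to $Ga$.
\end{proof}

\section{Linear response theory}\label{sec:L}

We first record the only use of the first two conditions in \eqref{eq:w} outside Proposition \ref{prop:L}. Since $\hat w$ is bounded, they imply that $\hat w$ and $|\xi|^{-1/2}\hat w$ belong to $L^\infty\cap L^{2d/(d-2)}$. By the Hausdorff--Young inequality, $\|w*\rho\|_{L^2\cap L^d}\lesssim\|\hat w\hat\rho\|_{L^2\cap L^{d'}}$ and $\|\hat\rho\|_{L^d}\lesssim\|\rho\|_{L^{d'}}$. H\"older's inequality, with
\[
\frac1{d'}=\frac12+\frac{d-2}{2d}=\frac1d+\frac{d-2}{d},\qquad\frac12=\frac1d+\frac{d-2}{2d},
\]
then gives
\begin{equation}\label{eq:conv}
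\|w*\rho\|_{L^2\cap L^d}\lesssim\min\big\{\|\rho\|_{L^2},\ \|\rho\|_{\dot H^{1/2}},\ \|\rho\|_{L^{d'}}\big\}.
\end{equation}

The next proposition is a half-line version of \cite[Proposition 1 and Corollary 1]{LS2}. Its proof verifies the Penrose criterion; compare \cite{NY,BHS}.

\begin{proposition}[Invertibility of $1+\cL$]\label{prop:L}
For $V\in L^2_{t,x}$, the operator $\cD[V,\gamma_f]$ has a density. The map $1+\cL$ is bounded and invertible on $X$, and the norm of its inverse is bounded independently of $I$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (formula for $\cL$).}
By \eqref{eq:symbols}, the momentum kernel of $\cD[V,\gamma_f](t)$ is
\[
-i(2\pi)^{-d}\big(g(q)-g(q+\xi)\big)\int_0^te^{-i(t-t')\omega}\hat V(t',\xi)\,dt'.
\]
As $g\in L^1$, dominated convergence shows that the regularized densities converge in $L^2_{t,\mathrm{loc}}L^2_x$, and that
\[
\widehat{\cL V}(t,\xi)=\hat w(\xi)\int_0^t\kappa(t-t',\xi)\hat V(t',\xi)\,dt',
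\]
where
\begin{equation}\label{eq:kappa}
\kappa(t,\xi)=\frac{i}{(2\pi)^d}\int e^{-it\omega}\big(g(q)-g(q+\xi)\big)\,dq=2\sin(t|\xi|^2)\,\check g(2t\xi).
\end{equation}
Since $|\sin(t|\xi|^2)|\leq t|\xi|^2$, \eqref{eq:M} gives $\int_0^\infty|\kappa(t,\xi)|\,dt\leq M$. By Young's inequality in $t$ and \eqref{eq:conv}, $\cL$ is bounded from $L^2_{t,x}$ to $X$. Moreover,
\[
m(z,\xi)=\int_0^\infty e^{-zt}\kappa(t,\xi)\,dt,\qquad\re z\geq0,
\]
satisfies $|m|\leq M$, and is holomorphic in $z$ for $\re z>0$.

\textbf{Step 2 ($1+\hat wm$ has no zeros).}
Fix $\xi$ with $\hat w(\xi)\neq0$; then $\xi\neq0$. In the coordinates \eqref{eq:coord}, the integral in \eqref{eq:kappa} becomes
\[
\kappa(t,\xi)=i\int_\R e^{-it\omega}\mu(\omega)\,d\omega,\qquad
\mu(\omega)=\frac{\varphi_h(\frac{\omega}{2\lambda}-\frac\lambda2)-\varphi_h(\frac{\omega}{2\lambda}+\frac\lambda2)}{2\lambda(2\pi)^d}.
\]
The function $\varphi_h$ is even, and strictly decreasing on $[0,\infty)$. Hence $\mu$ is odd, continuous, integrable, and positive on $(0,\infty)$. In particular $\kappa(t,\xi)=2\int_0^\infty\sin(t\omega)\mu(\omega)\,d\omega$. By Fubini's theorem and by Fourier inversion, respectively,
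\[
m(z,\xi)=\int_0^\infty\frac{2\omega\mu(\omega)}{z^2+\omega^2}\,d\omega\quad(\re z>0),\qquad
\im m(i\tau,\xi)=-\pi\mu(\tau)\quad(\tau\in\R).
\]
If $z$ is not real, these formulas show that $\im m(z,\xi)\neq0$, and so $1+\hat wm\neq0$. If $z>0$, then $0\leq m\leq M$, and by continuity the same holds at $z=0$. In these cases $1+\hat wm\geq1-M\|\hat w_-\|_{L^\infty}>0$.

\textbf{Step 3 (uniform lower bound).}
The set $\Omega=\{\xi:M|\hat w(\xi)|\geq\frac12\}$ is compact and does not contain $0$. Outside $\Omega$ we have $|1+\hat wm|\geq\frac12$. For $\xi\in\Omega$, \eqref{eq:kappa} gives
\[
m(z,\xi)=\frac{\Psi(\frac{z}{2\lambda}-\frac{i\lambda}{2})-\Psi(\frac{z}{2\lambda}+\frac{i\lambda}{2})}{2i\lambda},\qquad
\Psi(\zeta)=\int_0^\infty e^{-\zeta u}\check g(ue_1)\,du.
\]
The function $\check g(ue_1)$ is integrable, so $\Psi$ is continuous on $\re\zeta\geq0$ and vanishes at infinity. Thus $m$ is continuous on $\{\re z\geq0\}\times\Omega$, and tends to $0$ as $|z|\to\infty$, uniformly on $\Omega$. By Step 2 and compactness, $|1+\hat wm|\geq c>0$ for all $\re z\geq0$ and all $\xi$.

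\textbf{Step 4 (inversion).}
By the Paley--Wiener theorem, the Laplace transform in $t$ and the Fourier transform in $x$ identify $L^2([0,\infty)\times\R^d)$ with the Hardy space $H^2$ of $L^2_\xi$-valued functions on $\re z>0$. There $1+\cL$ is multiplication by $1+\hat wm$, whose reciprocal is holomorphic in $z$ and bounded by $1/c$. Both multipliers preserve the subspace $e^{-zT}H^2$, which corresponds to the functions vanishing on $[0,T]$. Hence $1+\cL$ is invertible on $L^2(I\times\R^d)$ for every $I$, and its inverse has norm at most $1/c$. Finally, $(1+\cL)^{-1}=1-\cL(1+\cL)^{-1}$ is bounded on $X$ by Step 1.
\end{proof}

\section{Bounds on $\cN(V)$}\label{sec:N}

\begin{proposition}[Bounds on $\cN$]\label{prop:N}
There is $\delta_0\in(0,1)$, independent of $I$, with the following property. If $\|Q_0\|_{\cH^\alpha}$, $\|V\|_X$ and $\|W\|_X$ are at most $\delta\leq\delta_0$, then \eqref{eq:R} has a unique solution $R_j\in Y$, the identity \eqref{eq:conj} holds, the densities in $\cN(V)$ exist, and
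\begin{align}
\|\cN(V)\|_X&\lesssim\|Q_0\|_{\cH^\alpha}+\|V\|_X^2,\label{eq:N1}\\
\|\cN(V)-\cN(W)\|_X&\lesssim\delta\|V-W\|_X.\label{eq:N2}
\end{align}
\end{proposition}

\begin{proof}
We use two bilinear estimates, valid for $R,\tilde R\in Y$:
\begin{equation}\label{eq:bilinear}
\|[V,R]\|_{L^{4/3}_tE'}\lesssim\|V\|_X\|R\|_Y,\qquad
\|\rho_{R\tilde R}\|_{L^2_tL^{d'}_x}\lesssim\|R\|_Y\|\tilde R\|_Y.
\end{equation}
The first is H\"older's inequality for the kernel $(V(x)-V(y))R(x,y)$. For the second, note that $\Pi_n(R\tilde R)\to R\tilde R$ in trace norm, boundedly in $t$. Hence the regularized densities converge in $L^1_{t,\mathrm{loc}}L^1_x$ to $\int R(x,y)\tilde R(y,x)\,dy$. This function is at most $\|R(x,\cdot)\|_{L^2}\|\tilde R(\cdot,x)\|_{L^2}$ in absolute value, and H\"older's inequality applies since $d'=r/2$.

Drop the index $j$. By \eqref{eq:G} and \eqref{eq:bilinear}, the map $R\mapsto\cD[V,R]$ has norm at most $\frac12$ on $Y$ if $\delta_0$ is small. So \eqref{eq:R} has a unique solution $R_V\in Y$. By Proposition \ref{prop:Str} and Lemma \ref{lem:squares},
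\begin{equation}\label{eq:RV}
\|R_V\|_Y\lesssim\|Q_0\|_{\cH^\alpha}+\|V\|_X\leq2\delta,\qquad\|R_V-R_W\|_Y\lesssim\|V-W\|_X,
\end{equation}
where the second bound comes from
\[
R_V-R_W=\cD[V-W,a]+\cD[V-W,R_V]+\cD[W,R_V-R_W].
\]

Suppose that $V\in C_c^\infty(\R^{1+d})$. Since $S(t)a=a$, both sides of \eqref{eq:conj} are then bounded solutions of $Z=S(t)(a+K)+\cD[V,Z]$. They coincide by Gr\"onwall's inequality in operator norm. Both sides depend continuously on $V\in X$ in operator norm, by \eqref{eq:RV} and Section \ref{ssec:not}. Hence \eqref{eq:conj} holds in general.

Now apply \eqref{eq:conv}, \eqref{eq:G} and \eqref{eq:bilinear} to the definition \eqref{eq:LN}:
\[
\|\cN(V)\|_X\lesssim\sum_j\big(\|K_j\|_{\fS^2}+\|V\|_X\|R_j\|_Y+\|R_j\|_Y^2\big).
\]
With \eqref{eq:RV}, this proves \eqref{eq:N1}. The same estimates, applied to
\begin{align*}
G_V-G_W&=\cD\big([V-W,R_V]+[W,R_V-R_W]\big),\\
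R_V^2-R_W^2&=(R_V-R_W)R_V+R_W(R_V-R_W),
\end{align*}
prove \eqref{eq:N2}.
\end{proof}

\section{Proof of the main theorem}

Let $\delta\leq\delta_0$ and $\|Q_0\|_{\cH^\alpha}\leq\epsilon:=\delta^2$. For $V$ in the ball $B=\{\|V\|_X\leq\delta\}$, Proposition \ref{prop:N} justifies \eqref{eq:QV} and \eqref{eq:split}. Thus $Q_V\in C(I;\fS^2)$, it has a density, and $w*\rho_{Q_V}=-\cL V+\cN(V)$. Consequently, the solutions on $I$ whose potential lies in $B$ are exactly the $Q_V$ for which $V\in B$ solves \eqref{eq:fix}, that is, for which $V$ is a fixed point of
\[
\Gamma(V)=(1+\cL)^{-1}\cN(V).
\]

\emph{Existence.} By Propositions \ref{prop:L} and \ref{prop:N}, there is $C_1$, independent of $I$ and $\delta$, such that on $B$
\[
\|\Gamma(V)\|_X\leq C_1\big(\|Q_0\|_{\cH^\alpha}+\|V\|_X^2\big),\qquad
\|\Gamma(V)-\Gamma(W)\|_X\leq C_1\delta\|V-W\|_X.
\]
Fix $\delta$ with $C_1\delta\leq\frac14$. Then, for every $I$, $\Gamma$ is a contraction of $B$ with values in the ball of radius $\delta/2$. Let $V$ be its fixed point for $I=[0,\infty)$. Then $Q=Q_V$ is a solution on $[0,\infty)$. The first inequality gives $\|V\|_X\leq\frac43C_1\|Q_0\|_{\cH^\alpha}$, which is \eqref{eq:global} for positive times.

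If $Q_0$ is self-adjoint and $W\in B$ is real, then $Q_W$ is self-adjoint and has a real density. Since $\cL$ commutes with complex conjugation, $\Gamma(W)$ is real. In this case, therefore, $V$ is real and $Q$ is self-adjoint.

\emph{Scattering.} By \eqref{eq:R} and Proposition \ref{prop:Str}, $Z_j(t)=S(-t)R_j(t)$ converges in $\fS^2$ as $t\to\infty$. By \eqref{eq:QV}, so does
\[
e^{-it\Delta}Q(t)e^{it\Delta}=\sum_j\sigma_j\big(a_jZ_j(t)+Z_j(t)a_j+Z_j(t)^2\big).
\]

\emph{Uniqueness.} Consider any solution on $[0,T_0]$, with potential $W$. The function $\nu(T)=\|W\|_{L^2([0,T];L^2\cap L^d)}$ is continuous and vanishes at $0$. If $\nu(T)\leq\delta$, then the restrictions of $W$ and $V$ to $[0,T]$ are both fixed points of $\Gamma$ in $B$. They are thus equal, and $\nu(T)\leq\delta/2$. By continuity, $\nu\leq\delta/2$ on $[0,T_0]$. Hence $W=V$ there, and the solution equals $Q_V$.

\emph{Negative times.} The map $Q(t,x,y)\mapsto\overline{Q(-t,x,y)}$ takes solutions to solutions and preserves the $\cH^\alpha$ norm of the data. It gives the same conclusions on $(-\infty,0]$. On each closed half-line the regularized densities converge in $L^1_{\mathrm{loc}}$, so the two halves join to a solution on $\R$. This proves Theorem \ref{thm:main}.\qed

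\end{document}
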